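\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Forbs}{Forb^*}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Subdivisions of $K_5$ and Burling graphs:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burling graphs form a hereditary class of triangle-free graphs with arbitrarily large chromatic number. Pournajafi and Trotignon proved that this class contains no subdivision of $K_5$, so that $K_n$ is not weakly pervasive for any $n\geq 5$.

We give a short proof of their theorem that starts from the definitions. We order the vertices of a Burling graph and compare the largest vertices of its holes. This gives an orientation rule for subdivisions of $K_4$, and the five subdivisions of $K_4$ in a subdivision of $K_5$ cannot all obey it. The same order also gives their result on necklaces that are not weakly pervasive.
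\end{abstract}

\section{Introduction}

We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. Following Gy\'arf\'as~\cite{Gyarfas}, a class closed under induced subgraphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\leq f(\omega(G))$ for all its members $G$. To \emph{subdivide} a graph $H$ is to replace each edge by a path with one or more edges; the original vertices are then called the \emph{branch vertices}. Let $\Forbs(H)$ be the class of graphs in which no induced subgraph is a subdivision of $H$. When this class is $\chi$-bounded, $H$ is said to be \emph{weakly pervasive}.

Scott~\cite{Scott} showed that trees are weakly pervasive and conjectured that all graphs are. The conjecture holds for $K_4$ (see~\cite{LMT}, and~\cite{CSS} for more recent positive cases), but it is false in general. Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter, and Walczak~\cite{Pawlik} refuted it by representing the triangle-free graphs of Burling~\cite{Burling} with line segments. Chalopin, Esperet, Li, and Ossona de Mendez~\cite{Chalopin} obtained further counterexamples from a representation with frames.

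Pournajafi and Trotignon~\cite{Part3} settled the case of complete graphs by proving that no subdivision of $K_5$ is a Burling graph. We know of no proof other than theirs. It draws on the structure theory of~\cite{Part2}: a decomposition theorem by star cutsets, the exclusion of wheels (also proved by Davies~\cite{Davies}), and the classification of the subdivisions of $K_4$ that are Burling graphs. A case analysis then leaves two families of subdivisions of $K_5$, each excluded by its own argument.

The proof below needs no decomposition theorem, no separate result on wheels, and no classification of subdivisions. We keep the description of Burling graphs by trees from~\cite{Part1}, and we reprove in a few lines the description of their holes from~\cite{Part2}. The new step is Lemma~\ref{lem:K4}. It comes from a single extremal choice, and because it records the orientation of two edges, it reduces the theorem to a remark about oriented graphs on five vertices. The article is organized as follows:
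\begin{itemize}[noitemsep]
\item[-] Section~\ref{sec:basic} proves the facts on Burling graphs that we use,
\item[-] Section~\ref{sec:Kn} proves the theorem on $K_5$ and its consequence for $K_n$,
\item[-] Section~\ref{sec:necklace}, which is not needed for that theorem, treats necklaces.
\end{itemize}
The dumbbells and the three isolated examples of~\cite{Part3} are not considered here.

\section{Basic facts on Burling graphs}\label{sec:basic}

\subsection*{Derived graphs}

In a rooted tree, a \emph{branch} is a path in which each vertex is the parent of the next. It is \emph{principal} if it goes from the root to a leaf. Every vertex counts as its own descendant, and $D(v)$ denotes the set of descendants of $v$ other than $v$.

The following definitions are from~\cite{Part1}. A \emph{Burling tree} is a finite rooted tree $T$ with two additional pieces of data. First, every vertex that has children has a distinguished child, its \emph{last-born}. Second, every vertex $u$ has a set $c(u)$. This set is empty if $u$ is the root or a last-born. Otherwise it is empty or is the vertex-set of a branch whose first vertex is the last-born sibling of $u$.

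The graph \emph{fully derived} from $T$ has vertex-set $V(T)$, and has an edge $uv$, oriented from $u$ to $v$, whenever $v\in c(u)$. We then write $u\to v$ and call $u$ an \emph{in-neighbor} of $v$. The induced subgraphs of fully derived graphs are the \emph{derived graphs}. With orientations ignored, they are exactly the induced subgraphs of the graphs in Burling's sequence~\cite[Theorem~4.9]{Part1}, and so they are also called \emph{Burling graphs}. We use this equivalence only as terminology.

From now on, $G$ is the graph fully derived from a Burling tree $T$, and adjacency always refers to $G$. We order $V(T)$ by the following recursive rule. To list the subtree rooted at $v$, list the subtrees of the children of $v$ one after the other, ending with that of the last-born, and then list $v$. We write $x<y$ if $x$ is listed before $y$.

\begin{lemma}\label{lem:order}
If $x\to y$, then $x<y$. Moreover, for every vertex $v$:
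\begin{enumerate}[label=(\roman*), noitemsep]
\item every vertex of $D(v)$ is smaller than $v$ and non-adjacent to $v$;
\item if $u\to w$, $u\to v$ and $w<v$, then $w\in D(v)$;
\item if $x\in D(v)$ is adjacent to $y\notin D(v)$, then $y\to x$ and $y\to v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\to y$, then $y$ is in the subtree of the last-born sibling of $x$. Hence $x<y$, and neither vertex is a descendant of the other. Since a vertex is listed after its other descendants, (i) follows. In (ii), $w$ and $v$ lie on the branch $c(u)$, so the smaller is a descendant of the larger.

In (iii), the parent of $x$ is a descendant of $v$, so $c(x)\subseteq D(v)$. Therefore $y\notin c(x)$, and $x\in c(y)$. Both $v$ and the parent $q$ of $y$ are ancestors of $x$, and $q$ is not a descendant of $v$ because $y\notin D(v)$. So $v\in D(q)$. The branch $c(y)$ starts at a child of $q$ and contains $x$, so it contains $v$.
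\end{proof}

We mostly use (iii) in the following form.
\begin{equation}\label{eq:walk}\tag{$*$}
\text{A walk that starts in $D(v)$ and contains no in-neighbor of $v$ stays in $D(v)$.}
\end{equation}
These facts are not new. They correspond to the axioms for abstract Burling graphs in~\cite[Section~5]{Part1}, and \eqref{eq:walk} is stated in~\cite[Section~2]{RW}.

\subsection*{Holes}

A \emph{hole} is a chordless cycle with at least four vertices. A vertex is a \emph{source} of a subgraph if it is smaller than all its neighbors in that subgraph, and a \emph{sink} if it is larger than all of them. The next lemma is a form of the description of holes in~\cite[Section~6]{Part2}, where $v$ is called the pivot and its two neighbors the antennas.

\begin{lemma}\label{lem:hole}
The graph $G$ is triangle-free. If $H$ is a hole of $G$ with largest vertex $v$, then the sources of $H$ are exactly the two neighbors of $v$ in $H$, and the remaining vertices of $H\sm v$ are in $D(v)$.
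\end{lemma}

\begin{proof}
A triangle $u<w<v$ would contradict (i) and (ii) of Lemma~\ref{lem:order}.

Let $u$ be any source of $H$; the smallest vertex of $H$ is one. Let $w<t$ be its neighbors in $H$. By~(ii), $w\in D(t)$. Deleting $t$ and its two neighbors from $H$ leaves a path $P$ through $w$, and $V(P)\subseteq D(t)$ by~\eqref{eq:walk}. Each of the two neighbors of $t$ is outside $D(t)$ by~(i), and is adjacent to an end of $P$, so it is a source of $H$ by~(iii). Every vertex of $H\sm t$ is now known to be smaller than $t$, so $t=v$. In particular, the arbitrary source $u$ is a neighbor of $v$.
\end{proof}

\subsection*{Chromatic number}

For completeness, we include Burling's argument~\cite{Burling} (see also~\cite{Pawlik,Part1}). It is needed only for the corollaries.

\begin{lemma}\label{lem:chi}
Derived graphs have unbounded chromatic number. Consequently, a graph none of whose subdivisions is a derived graph is not weakly pervasive.
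\end{lemma}

\begin{proof}
We build Burling trees $T_k$ such that every proper coloring of the graph fully derived from $T_k$ uses at least $k$ colors on some principal branch. Let $T_1$ be a single vertex. To obtain $T_{k+1}$, do the following at each leaf $f$ of $T_k$. Attach a new copy $T^f$ of $T_k$, whose root becomes the last-born of $f$. Then, for each principal branch $Q$ of $T^f$, give $f$ a new child $x_Q$ with $c(x_Q)=V(Q)$.

In a proper coloring, some principal branch $P$ of $T_k$, ending at $f$ say, has at least $k$ colors, and so does some principal branch $Q$ of $T^f$. If $P\cup Q$ has only $k$ colors, then $P$ and $Q$ have the same colors, and $x_Q$ has another one. So $P$ followed by $Q$, or $P$ followed by $x_Q$, has at least $k+1$ colors.

If no subdivision of $H$ is a derived graph, then $\Forbs(H)$ contains all derived graphs. As these are triangle-free, $\Forbs(H)$ is not $\chi$-bounded.
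\end{proof}

\section{Complete graphs}\label{sec:Kn}

In a subdivision of a complete graph, let $P_{xy}$ be the path that replaces the edge $xy$, ends included, and let $H_{xyz}=P_{xy}\cup P_{yz}\cup P_{zx}$. If the subdivision is an induced subgraph of $G$, then each $H_{xyz}$ is a hole.

\begin{lemma}\label{lem:K4}
Let $K$ be an induced subgraph of $G$ that is a subdivision of $K_4$. Then the subgraph induced by the four branch vertices of $K$ has a sink of degree exactly~$2$.
\end{lemma}

\begin{proof}
We work inside $K$. Let $p$ be its largest vertex. At least one of the four holes $H_{xyz}$ avoids $p$. Let $v$ be the largest vertex in the union of those that do. Name the branch vertices $a,b,c,d$ so that $H_{abc}$ contains $v$ and avoids $p$, and so that $p\in P_{cd}$. Then $v$ is the largest vertex of $H_{abc}$. Also $p\notin D(v)$, since $p>v$.

\medskip
\textit{Case 1.} $d$ is not an in-neighbor of $v$. Suppose that some $x\in\{a,b,c\}$ is in $D(v)$. Walk from $x$ to $d$ along $P_{xd}$, and then from $d$ to $p$ along $P_{cd}$. None of $x,d,p$ is an in-neighbor of $v$. Nor is any other vertex of the walk, since such a vertex has no neighbor in $H_{abc}\sm x$. This contradicts~\eqref{eq:walk}. So $a,b,c\notin D(v)$, and by Lemma~\ref{lem:hole} one of them is $v$ and the other two are in-neighbors of $v$.

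It remains to exclude $v\to d$. If $v\to d$, then $d>v$, so $H_{abd}$ contains $p$ by the choice of $v$. This means that $p=d$. Take $x\in\{a,b,c\}\sm\{v\}$. In $H_{vxd}$, the vertex $v$ is a neighbor of the largest vertex, so it is a source. This contradicts $x\to v$.

\medskip
\textit{Case 2.} $d\to v$. Then $d<v<p$, so $p$ is an interior vertex of $P_{cd}$. The only vertices of $H_{abc}$ that can be adjacent to $d$ are thus $a$ and $b$, and we may assume $v=a$. No interior vertex of $P_{cd}$ is adjacent to $a$, so~\eqref{eq:walk}, applied to the subpath from $c$ to $p$, shows that $c\notin D(a)$. Hence $c\to a$ by Lemma~\ref{lem:hole}.

It remains to show that $b$ is not adjacent to $a$. Suppose it is. Both $H_{abc}$ and $H_{abd}$ avoid $p$, so $a$ is the largest vertex of both, and $b$ is a source of both. Then $b$ is a source of $H_{bcd}$, and is therefore adjacent to its largest vertex $p$. But the two neighbors of $p$ are in $P_{cd}$.
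\end{proof}

\begin{theorem}[Pournajafi and Trotignon~\cite{Part3}]\label{thm:K5}
No subdivision of $K_5$ is a derived graph.
\end{theorem}

\begin{proof}
Suppose that $G$ has an induced subdivision of $K_5$, and let $F$ be the subgraph induced by its five branch vertices. Any four of them, with the six paths between them, induce a subdivision of $K_4$. So by Lemma~\ref{lem:K4}, $F\sm z$ has a sink of degree~2 for every $z\in V(F)$.

If a vertex had three neighbors in $F$, these four vertices would induce $K_{1,3}$, as $F$ is triangle-free, and $K_{1,3}$ has no vertex of degree~2. So $F$ has maximum degree at most~2. It follows that for every $z\in V(F)$, some sink of $F$ of degree~2 is distinct from $z$ and non-adjacent to $z$.

Let $v$ be a sink of $F$ of degree~2, let $x$ and $y$ be its neighbors, and let $s$ and $t$ be the other two vertices. Note that $x$ and $y$ are not sinks. The sink obtained for $z=x$ is therefore $s$ or $t$, say $s$. It is adjacent to neither $x$ nor $v$, so its neighbors are $y$ and $t$. Now the only sinks of $F$ are $v$ and $s$, and both are adjacent to $y$. Taking $z=y$ gives a contradiction.
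\end{proof}

\begin{corollary}[\cite{Part3}]
For every $n\geq 5$, there are triangle-free graphs of arbitrarily large chromatic number in $\Forbs(K_n)$. In particular, $K_n$ is not weakly pervasive.
\end{corollary}

\begin{proof}
In a subdivision of $K_n$, five branch vertices and the ten paths between them induce a subdivision of $K_5$. So by Theorem~\ref{thm:K5}, all derived graphs are in $\Forbs(K_n)$. Lemmas~\ref{lem:hole} and~\ref{lem:chi} complete the proof.
\end{proof}

\begin{remark}
With orientations ignored, Lemma~\ref{lem:K4} is the necessary condition in the classification of subdivisions of $K_4$ in~\cite[Lemma~7.3]{Part2}. When only two edges of $K_4$ are left unsubdivided, their orientation is determined in~\cite[Section~5]{Part3}, using the decomposition theorem and for a different purpose. Knowing the orientation for all subdivisions is what lets us avoid treating the two families of~\cite{Part3} separately.
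\end{remark}

\section{Necklace graphs}\label{sec:necklace}

Take $m\geq 2$ disjoint cycles $B_1,\dots,B_m$, the \emph{beads}, with two distinct non-adjacent vertices $a_i,b_i$ in each $B_i$. For each $i$ modulo $m$, either identify $b_i$ with $a_{i+1}$ or join them by a new path. The result is an \emph{$m$-necklace}~\cite{Part3}. The bead $B_i$ is \emph{short} if $a_i$ and $b_i$ have a common neighbor in $B_i$.

\begin{lemma}\label{lem:necklace}
Let $N$ be an induced subgraph of $G$ that is a necklace, and let $p$ be its largest vertex. Then at most one bead avoids $p$, and such a bead is short.
\end{lemma}

\begin{proof}
Choose in each bead $B_i$ one of the two paths from $a_i$ to $b_i$. Together with the joining paths, these form a hole, which we call a \emph{tour}. Let $B_i$ avoid $p$, and let $Q$ be either of its two paths. Some tour contains both $Q$ and $p$. If an interior vertex of $Q$ were a source of $B_i$, it would be a source of this tour, and so adjacent to $p$ by Lemma~\ref{lem:hole}. This is impossible, as its neighbors in $N$ are in $B_i$. So the two sources of $B_i$ are $a_i$ and $b_i$, and $B_i$ is short by Lemma~\ref{lem:hole}.

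It also follows that the largest vertex of $Q$ is interior to $Q$, and is a sink of every tour containing $Q$. If two beads avoided $p$, a tour through $p$ would thus have at least three sinks, counting $p$. A cycle has as many sources as sinks, so this contradicts Lemma~\ref{lem:hole}.
\end{proof}

\begin{corollary}[\cite{Part3}]
In each of the following cases, no subdivision of the $m$-necklace $N$ is a derived graph, and so $N$ is not weakly pervasive:
\begin{enumerate}[label=(\roman*), noitemsep]
\item $m=2$, the beads are disjoint, and neither is short;
\item $m=3$, and whenever a bead is short the other two are disjoint;
\item $m\geq 4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each condition is preserved by subdividing edges. Since a vertex lies in at most two beads, each is incompatible with the conclusion of Lemma~\ref{lem:necklace}. The last assertion follows from Lemma~\ref{lem:chi}.
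\end{proof}

\end{document}
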